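\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Cancellation in the remainder of Legendre's sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11N35, Secondary: 11L07, 11N69}

\begin{abstract}
Legendre's formula counts the integers up to $x$ that are coprime to $N$ with a remainder $O(2^{\omega(N)})$. Erd\H{o}s suggested that the remainder is $o(2^{\omega(N)})$, which is false in general. We prove it for every $N$ divisible by a proportion $\frac12+\epsilon$ of the primes up to a large number $z$; the constant $\frac12$ is best possible. Using the recently obtained zero-free half-plane for Dirichlet $L$-functions, we save a factor $\exp(cz^{1/8})$. For the product of all the primes up to $z$, we show that the saving cannot exceed $\exp(O(z/\log^3 z))$.
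\end{abstract}

\maketitle

\section{Introduction}

\noindent Legendre's form of the sieve of Eratosthenes states that
$$
E_N(x):=\sum_{\substack{n\le x\\ (n,N)=1}}1-\frac{\phi(N)}{N}x=-\sum_{d\mid N}\mu(d)\Big\{\frac xd\Big\}.
$$
Thus $\Delta(N):=\sup_{x\ge 0}|E_N(x)|$ is at most $2^{\omega(N)}$, where $\omega(N)$ counts the distinct prime factors of $N$. Erd\H{o}s \cite{Er} suggested that $\Delta(N)=o(2^{\omega(N)})$ as $\omega(N)\to\infty$. Vijayaraghavan \cite{Vi} disproved this, and further examples were studied by Lehmer \cite{Le} and by Codec\`a and Nair \cite{CN1}. For instance, if $N$ is the product of the primes $p\equiv 3\pmod 4$ up to $z$, then
\begin{equation}\label{example}
|E_N(N/4)|=2^{\omega(N)-2}.
\end{equation}

Such examples leave open the case that arises in the sieve itself, where $N$ is the product $P$ of all the primes up to $z$. For square-free $N>1$ the mean square of $E_N$ is $2^{\omega(N)}\phi(N)/(12N)$ (see \cite{PZ}), so that $\Delta(P)$ lies roughly between $2^{\pi(z)/2}$ and $2^{\pi(z)}$. We are not aware of an earlier upper bound for $\Delta(P)$ that improves on Legendre's by more than a constant factor.

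In this paper we show that the prediction of Erd\H{o}s is correct as soon as $N$ contains a larger proportion of the primes than in \eqref{example}. We deduce this from a bound for
$$
M(N):=\max_{\alpha\in\mathbb R}\Big|\sum_{d\mid N}\mu(d)e(\alpha d)\Big|,\qquad e(u)=e^{2\pi iu}.
$$

\begin{theorem}
Fix $0<\epsilon<\frac12$. Let $z$ be large, and let $N$ be divisible by at least $(\frac12+\epsilon)\pi(z)$ of the primes up to $z$.

\noindent{\rm (a)} For every $A>0$ we have
$$
\Delta(N)+M(N)\ll_{A,\epsilon} 2^{\omega(N)}(\log z)^{-A}.
$$

\noindent{\rm (b)} Let $0<\theta<\frac12$, and suppose that no Dirichlet $L$-function, $\zeta(s)$ included, vanishes in $\re s>1-\theta$. Then, for some $c=c(\epsilon,\theta)>0$,
$$
\Delta(N)+M(N)\ll_{\epsilon,\theta} 2^{\omega(N)}\exp(-cz^{\theta}).
$$
\end{theorem}

The main theorem of the recent preprint \cite{OA} states that all Dirichlet $L$-functions are free of zeros in $\re s>\frac78$. Thus part (b) applies with $\theta=\frac18$. For the sieve of Eratosthenes this gives the upper bound below, which is the only result of ours that depends on \cite{OA}.

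\begin{theorem}
Let $P=\prod_{p\le z}p$. There is a constant $c>0$ such that, as $z\to\infty$,
$$
\exp\Big(-\Big(\frac{\pi^2}{4}+o(1)\Big)\frac{z}{\log^3z}\Big)\le \frac{\Delta(P)}{2^{\pi(z)}}\le \exp(-cz^{1/8}).
$$
\end{theorem}

So the saving over Legendre's bound exceeds every power of $z$, and yet $\Delta(P)=(2-o(1))^{\pi(z)}$. We do not close the gap between the exponents $\frac18$ and $1$. The Generalized Riemann Hypothesis (GRH) allows any exponent below $\frac12$. We explain in Section 8 that an exponent above $\frac12$ would give a bound for the least prime quadratic residue stronger than the one known on GRH.

The minor arcs are treated by Vinogradov's method of bilinear forms. For its use on the related problem of exponential sums over smooth numbers, see Harper \cite{Ha}. There are only $P^{o(1)}$ divisors of $P$, too few for the method to apply to them directly. We therefore apply it to a small number of the prime factors of a random divisor, and use a second small set of primes to draw cancellation from $\mu(d)$ on the major arcs.

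\section{Proof of Theorem 1}

\noindent Both $\Delta(N)$ and $M(N)$ depend only on the set of primes dividing $N$. If $p\nmid N$ then $E_{Np}(x)=E_N(x)-E_N(x/p)$, so that $\Delta(Np)\le2\Delta(N)$, and similarly $M(Np)\le 2M(N)$. We may therefore assume that $N$ is square-free, with all its prime factors at most $z$. Put $k=\omega(N)$ and $m=2^{-k}M(N)$. Our first lemma shows that it is enough to bound $m$.

\begin{lemma}
We have
$$
\Delta(N)\ll 2^kmz+1\qquad\text{and}\qquad \Delta(N)\ll 2^k\Big(m^{\frac12}\log z+\frac1k\Big).
$$
\end{lemma}

We prove the two parts together. In case (a) set $\theta=\frac14$; here $\theta$ is only a parameter, and nothing is assumed about zeros. In both cases put
$$
\eta=\frac{\epsilon}{10},\qquad \kappa=\frac{1-2\theta}{8},\qquad J=\lfloor z^{\theta+\kappa}\rfloor,
$$
so that $\theta+4\kappa=\frac12$. Define $j_0$ and $Q$ by
\begin{align*}
j_0&=16, & Q&=(\log z)^{A'} &&\text{in case (a)},\\
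j_0&=\lfloor c_0z^{\theta}/\log z\rfloor, & Q&=z^{2j_0} &&\text{in case (b)}.
\end{align*}
Here $A'\ge200$ is any fixed number, and $c_0=c_0(\epsilon,\theta)>0$ is small. In both cases $1/\kappa\le j_0\le J\le\sqrt z$ and $(\log z)^{200}\le Q\le\exp(z^\theta)$. Implied constants may depend on $\epsilon$, $\theta$ and $A'$. We shall prove that
\begin{equation}\label{goal}
m\ll Q^{-\kappa/4}.
\end{equation}
Since $k\gg z/\log z$, the theorem follows from \eqref{goal} and Lemma 1.

We begin by setting aside a few primes on which no character of small modulus imitates the M\"obius function.

\begin{lemma}
There is a set $\mathcal B$ of prime factors of $N$, with $|\mathcal B|\ll(\log Q)(\log z)^2$, such that
$$
\sum_{p\in\mathcal B}\big(1+\re\chi(p)p^{it}\big)\ge100\log Q
$$
for every character $\chi$ to a modulus $q\le Q$ and every $|t|\le Q^3$.
\end{lemma}

Write $\Pi$ for the product of the primes in $\mathcal B$. At least $z/(3\log z)$ prime factors of $N$ lie in $(\eta z,z]$ and outside $\mathcal B$. From these choose sets $\mathcal A_1,\dots,\mathcal A_{2J}$, each lying entirely below the next, and each of size $\lceil4z^{\frac12+2\kappa}\rceil$. In case (a), give the first $2j_0$ sets the larger size $\lfloor z/(20j_0\log z)\rfloor$ instead. There are enough primes for this, because $Jz^{\frac12+2\kappa}\le z^{1-\kappa}$.

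Let $X=\prod_i\min\mathcal A_i$. By the ordering of the sets, any product $n$ of one prime from each $\mathcal A_i$ satisfies $X\le n\le X/\eta$. Moreover $X\ge z^J$ and $\log(Q\Pi)\ll z^\theta\log^3z$, so that
\begin{equation}\label{Xlarge}
X>2Q^3\Pi^2.
\end{equation}
Let $\mathfrak M$ be the set of real numbers within $Q/X$ of a fraction with denominator at most $Q$.

Suppose that $\mathcal C_i\subset\mathcal A_i$ with $|\mathcal C_i|\ge|\mathcal A_i|/4$ for each $i$. Choose $p_i\in\mathcal C_i$ uniformly and independently, and put
$$
n=p_1\cdots p_{2J},\qquad S(\beta)=\E\,e(\beta n).
$$
The next two estimates are uniform in the sets $\mathcal C_i$.

\begin{lemma}
If $\beta\notin\mathfrak M$ then $S(\beta)\ll Q^{-\kappa/4}$.
\end{lemma}

\begin{lemma}
For every real $\beta$ we have
$$
2^{-|\mathcal B|}\sum_{b\mid\Pi}\mu(b)S(\beta b)\ll Q^{-\kappa/4}.
$$
\end{lemma}

Now let $d$ be a uniformly random divisor of $N$, so that $m$ is the maximum of $|\E\,\mu(d)e(\alpha d)|$. If $d$ has prime factors in $\mathcal A_i$, choose one of them uniformly and call it $p_i$. Let $\mathcal R_i$ be the set of its other prime factors in $\mathcal A_i$. A given pair $(\mathcal R_i,p_i)$ occurs with probability $2^{-|\mathcal A_i|}/(|\mathcal R_i|+1)$. Hence, given $\mathcal R_i$, the prime $p_i$ is uniform on $\mathcal C_i=\mathcal A_i\setminus\mathcal R_i$.

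By Hoeffding's inequality, the probability that for some $i$ either $p_i$ is undefined or $|\mathcal C_i|<|\mathcal A_i|/4$ is at most
$$
\sum_{i}\big(2^{-|\mathcal A_i|}+e^{-|\mathcal A_i|/8}\big)\ll Q^{-1}.
$$
Outside this event write $d=ubn$, where $b=(d,\Pi)$ and $n=p_1\cdots p_{2J}$. Then $\mu(d)=\mu(u)\mu(b)$. The number $u$ determines the sets $\mathcal C_i$, and given $u$ the variables $b,p_1,\dots,p_{2J}$ are independent and uniform. Applying Lemma 4 with $\beta=\alpha u$ and averaging over $u$, we obtain \eqref{goal}.

\section{Proof of Lemma 1}

\noindent Let $\psi(u)=\{u\}-\frac12$ and $\alpha=x/N$. Replacing $d$ by $N/d$ in Legendre's formula, and using $\sum_{d\mid N}\mu(d)=0$, we get
\begin{equation}\label{dual}
E_N(x)=-\mu(N)\sum_{d\mid N}\mu(d)\psi(\alpha d).
\end{equation}
Now $E_N(x)=\int_0^1E_N(x+v)\,dv+O(1)$. Insert \eqref{dual} and the series $\psi(u)=-\sum_{h\ne0}e(hu)/(2\pi ih)$, and integrate term by term. The terms $|h|\le N^2$ contribute $O(M(N)\log N)$. Since $|\int_0^1e(hvd/N)\,dv|\le N/|h|$, the others contribute $O(2^k/N)=O(1)$. As $\log N\ll z$, this proves the first bound.

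For the second bound let $0<\delta\le z^{-3}$, and put $\psi_\delta(u)=\delta^{-1}\int_0^\delta\psi(u+v)\,dv$. Then $\psi=\psi_\delta-\delta/2+r$, where $r$ has period $1$, equals $1+u/\delta$ on $[-\delta,0)$, and vanishes on $[0,1-\delta]$. The absolute values of the Fourier coefficients of $\psi_\delta$ have sum $O(\log(1/\delta))$. Take a prime $p\mid N$, and pair each $d\mid N/p$ with $pd$. From \eqref{dual} we find that
$$
2^{-k}E_N(x)\ll m\log(1/\delta)+\E\,|r(\alpha d)-r(p\alpha d)|,
$$
where $d$ is a uniformly random divisor of $N$.

Write $\|u\|$ for the distance from $u$ to the nearest integer. If $\|u\|\le\delta/z^2$ then $|r(u)-r(pu)|\le1/z$. If $u$ is farther than $\delta$ from every multiple of $1/p$, then $r(u)=r(pu)=0$. So the last expectation is at most
$$
\frac1z+\Prob\Big(\frac{\delta}{z^2}<\|\alpha d\|\le\delta\Big)+\Prob\Big(\Big\|\alpha d-\frac ap\Big\|\le\delta\text{ for some }1\le a<p\Big).
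$$
The first events are disjoint for $\delta=z^{-3i}$ with $1\le i\le I$, so one of them has probability at most $1/I$. For that $\delta$ the second events are disjoint as $p$ varies, so one of them has probability at most $1/k$. Taking $I=\lceil m^{-1/2}\rceil$ completes the proof.

\section{Proof of Lemma 2}

\noindent Fix a smooth function $0\le W\le1$, supported in $(\eta,1)$ and equal to $1$ on $[2\eta,1-\eta]$. Let $\delta_\chi$ be $1$ if $\chi$ is principal, and $0$ otherwise. For $q\le Q$ and $|t|\le Q^3$ we have
\begin{equation}\label{pnt}
\Big|\sum_p\chi(p)p^{it}W\Big(\frac pz\Big)\log p-\delta_\chi z\int_0^1W(u)(zu)^{it}du\Big|\le\eta z.
\end{equation}
In case (a) this follows from the Siegel--Walfisz theorem and partial summation. In case (b) use the explicit formula for the primitive character inducing $\chi$ (see \cite[Chapter 5]{IK}). A non-trivial zero $\rho$ contributes $-\widetilde W(\rho+it)z^{\rho+it}$, where the Mellin transform $\widetilde W$ decays rapidly in vertical strips. There are $O(\log q(|T|+2))$ zeros with ordinate in $[T,T+1]$, and all have real part at most $1-\theta$. Prime powers, primes dividing $q$, and the remaining terms of the formula contribute $O(\sqrt z+\log Q)$. Thus the left side of \eqref{pnt} is $O(z^{1-\theta}\log Q)=O(c_0z)$, which suffices when $c_0$ is small.

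Put $\lambda(p)=W(p/z)\log p/\log z$, which lies in $[0,1]$. We claim that in the same ranges
\begin{equation}\label{far}
\sum_{p\mid N}\lambda(p)\big(1+\re\chi(p)p^{it}\big)\gg\frac{z}{\log^3z}.
\end{equation}
Fix $T_0\ge1$ such that $|\int_0^1 W(u)u^{it}du|\le\eta$ for $|t|\ge T_0$. Suppose first that $\chi$ is non-principal or that $|t|\ge T_0$. By \eqref{pnt}, the sum in \eqref{far} extended over all primes is at least $(1-6\eta)z/\log z$. The primes not dividing $N$ contribute at most $2(\frac12-\epsilon)\pi(z)=(1-20\eta)\pi(z)$, and \eqref{far} follows.

Suppose now that $\chi$ is principal and $|t|<T_0$. Then
$$
1+\re\chi(p)p^{it}\ge\tfrac12\big(1+\cos(t\log p)\big).
$$
At least $z/(2\log z)$ prime factors of $N$ lie in $[2\eta z,(1-\eta)z]$, and these have $\lambda(p)\ge\frac12$. If $|t|\le1/\log z$ then the cosine is positive, and \eqref{far} is clear. Otherwise let $\delta>0$ be a small constant. The $u\in[\eta,1]$ for which $t\log(zu)$ is within $\delta|t|$ of an odd multiple of $\pi$ form $O(1)$ intervals, each of length at most $2\delta$. By the prime number theorem these account for at most $z/(10\log z)$ primes $p=zu$. For the remaining primes $1+\cos(t\log p)\gg t^2\ge(\log z)^{-2}$. This proves \eqref{far}.

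Place each $p\mid N$ in $\mathcal B$, independently, with probability $C\lambda(p)(\log Q)(\log z)^3/z$. Here $C$ is a large constant, and these probabilities are below $1$ for large $z$. By Markov's inequality, $|\mathcal B|\ll(\log Q)(\log z)^2$ with probability at least $\frac12$.

The sum in the lemma has independent terms in $[0,2]$, and by \eqref{far} its mean is at least $300\log Q$. By Chernoff's inequality it is less than $150\log Q$ with probability at most $Q^{-18}$. There are $O(Q^6)$ pairs $(\chi,t)$ in our ranges with $Qt\in\mathbb Z$. Hence some $\mathcal B$ of the required size makes the sum at least $150\log Q$ for all of them. Moving $t$ by at most $1/Q$ changes the sum by at most $|\mathcal B|(\log z)/Q\le1$, which gives the lemma.

\section{Proof of Lemma 3}

\noindent For $j_0\le j\le J$ put $\gamma_j=\beta p_{2j+1}\cdots p_{2J}$, so that $\gamma_J=\beta$. Fix $p_{2j+1},\dots,p_{2J}$, and write $U=z^j$. The products $u=p_1\cdots p_j$ and $v=p_{j+1}\cdots p_{2j}$ are independent, and uniform on sets $\mathcal U,\mathcal V\subset[1,U]$ of size at least $U^{\frac12+2\kappa}$.

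Suppose that $|\gamma_j-\ell/q|\le q^{-2}$, with $(\ell,q)=1$ and $q\le U^2$. Cauchy's inequality and Vinogradov's standard estimate (see \cite[Chapter 13]{IK}) give
\begin{equation}\label{bilinear}
|\E_{u,v}\,e(\gamma_juv)|^2\ll\frac{1}{|\mathcal U||\mathcal V|}\sum_{|h|\le U}\min\Big(U,\frac1{\|h\gamma_j\|}\Big)\ll\Big(\frac{U^2}{q}+U+q\Big)\frac{\log U}{|\mathcal U||\mathcal V|}.
\end{equation}

Call $j$ \emph{exceptional} if there is a reduced fraction $\ell_j/q_j$ with
$$
q_j\le z^{(1-2\kappa)j}\qquad\text{and}\qquad\Big|\gamma_j-\frac{\ell_j}{q_j}\Big|\le\frac{1}{q_jz^{(1+2\kappa)j}}.
$$
If $j$ is not exceptional, then Dirichlet's theorem lets us apply \eqref{bilinear} with $U^{1-2\kappa}<q\le U^{1+2\kappa}$, and so $|\E_{u,v}\,e(\gamma_juv)|\le U^{-\kappa/2}$.

Let $\mathcal E$ be the event that every $j$ in $[j_0,J]$ is exceptional. Split its complement according to the largest $j$ that is not exceptional. The event corresponding to $j$ depends only on $p_{2j+1},\dots,p_{2J}$. Hence the complement of $\mathcal E$ contributes at most $z^{-\kappa j_0/2}\le Q^{-\kappa/4}$ to $S(\beta)$.

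It remains to treat $\mathcal E$. We may suppose that $J$ is exceptional, and we write $\ell/q=\ell_J/q_J$; this fraction is not random. On $\mathcal E$, for $j_0<j\le J$,
$$
q_jq_{j-1}\Big|p_{2j-1}p_{2j}\frac{\ell_j}{q_j}-\frac{\ell_{j-1}}{q_{j-1}}\Big|\le2z^{2-4\kappa j}<1,
$$
so that the two fractions are equal. Therefore, with $g=p_{2j_0+1}\cdots p_{2J}$,
\begin{equation}\label{chain}
\frac{\ell_{j_0}}{q_{j_0}}=\frac{g\ell}{q},\qquad q=q_{j_0}\,(q,g),\qquad\Big|\beta-\frac\ell q\Big|\le\frac1g\le\frac{z^{2j_0}}{X}.
\end{equation}
Since $q\le z^J$, it has at most $2J$ prime factors larger than $\eta z$. Hence, for any integer $r\ge1$,
\begin{equation}\label{gcd}
\Prob(\text{at least $r$ of the $p_i$ divide $q$})\le\big(2Jz^{-\frac12-2\kappa}\big)^r\le z^{-\kappa r}.
\end{equation}

In case (b) we have $Q=z^{2j_0}$. As $\beta\notin\mathfrak M$, on $\mathcal E$ the relations \eqref{chain} force $q>Q$, and so $(q,g)>z^{j_0}$. By \eqref{gcd} we get $\Prob(\mathcal E)\le z^{-\kappa j_0}$, as required.

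In case (a), \eqref{gcd} allows us to discard the event $(q,g)>1$. Fix $p_{2j_0+1},\dots,p_{2J}$ such that $\mathcal E$ holds and $(q,g)=1$, and put $U=z^{j_0}$. Choose a reduced fraction $\ell'/q'$ with $q'\le U^2/Q$ and $|\gamma_{j_0}-\ell'/q'|\le Q/(q'U^2)$. If $q'\le Q$ then
$$
q'q_{j_0}\Big|\frac{\ell'}{q'}-\frac{\ell_{j_0}}{q_{j_0}}\Big|\le\frac{2Q}{U}<1.
$$
Then \eqref{chain} gives $q=q'\le Q$ and $|\beta-\ell/q|\le Q/(gU^2)\le Q/X$, contrary to $\beta\notin\mathfrak M$. So $Q<q'\le U^2/Q$. In case (a) the sets $\mathcal U$ and $\mathcal V$ have size $\gg U(\log z)^{-16}$. Thus \eqref{bilinear} is $\ll(\log z)^{33}/Q\le Q^{-1/2}$, and the proof is complete.

\section{Proof of Lemma 4}

\noindent By Lemma 3 we may suppose that $\beta b\in\mathfrak M$ for at least one $b\mid\Pi$. Then
$$
\beta=\frac ar+\delta,\qquad(a,r)=1,\qquad r\le Q\Pi,\qquad|\delta|\le\frac QX.
$$
Now let $b$ be any divisor of $\Pi$ with $\beta b\in\mathfrak M$, say $|\beta b-a'/q'|\le Q/X$ with $q'\le Q$. By \eqref{Xlarge} we have $|ab/r-a'/q'|\le2Q\Pi/X<1/(rq')$, so these fractions agree. Consequently
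\begin{equation}\label{major}
\beta b\in\mathfrak M\quad\Longrightarrow\quad\frac{r}{(r,b)}\le Q\quad\text{and}\quad|\delta|bX\le Q.
\end{equation}

Write $\Pi=\Pi_1\Pi_2$ with $\Pi_1=(\Pi,r)$, and correspondingly $b=b_1b_2$. Since $\Pi_1/b_1$ divides $r/(r,b)=r/b_1$, at most $Q$ values of $b_1$ are compatible with \eqref{major}. If $\omega(\Pi_1)>3\log Q$, the proportion of $b$ with $\beta b\in\mathfrak M$ is therefore at most $Q2^{-3\log Q}\le1/Q$, and Lemma 3 finishes the proof.

Assume then that $\omega(\Pi_1)\le3\log Q$. Fix $b_1$, and put $q=r/b_1$. It is enough to bound the average over $b_2\mid\Pi_2$. If $q>Q$, then Lemma 3 applies to every term, so suppose that $q\le Q$.

Put $V(b)=\exp(-|\delta|bX/Q^2)$. By \eqref{major}, $V(b)=1+O(1/Q)$ whenever $\beta b\in\mathfrak M$. Using Lemma 3 for the other $b$, we may replace $S(\beta b)$ by $V(b)S(\beta b)$ with an error $O(Q^{-\kappa/4})$. It now suffices to prove, for each integer $n\in[X,X/\eta]$, that
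\begin{equation}\label{target}
\E_{b_2}\,\mu(b_2)\,e\Big(\frac{anb_2}{q}\Big)V(b)e(\delta bn)\ll\frac1Q.
\end{equation}

As $(b_2,q)=1$, we may write $e(anb_2/q)=\sum_{\chi\bmod q}c_\chi\chi(b_2)$ with $|c_\chi|\le1$. If $\delta=0$ then $V(b)e(\delta bn)=1$. Otherwise put
$$
y=|\delta|b_1X,\qquad\xi=Q^{-2}-2\pi i\,\mathrm{sgn}(\delta)\frac nX,\qquad\sigma=\frac{1}{\log(z^2Q\Pi)}.
$$
By Mellin inversion, with the line of integration moved past the pole at $0$,
$$
V(b)e(\delta bn)=e^{-\xi yb_2}=1+\frac1{2\pi i}\int_{(-\sigma)}\Gamma(s)(\xi yb_2)^{-s}\,ds.
$$
We have $1/\sigma\le Q$, $|\xi|\asymp1$ and $\frac\pi2-|\arg\xi|\gg Q^{-2}$. So Stirling's formula gives, for $s=-\sigma+it$ and some $c_1>0$,
$$
\Gamma(s)\xi^{-s}\ll Q\exp(-c_1|t|/Q^2).
$$

The average over $b_2$ produces
$$
D(s,\chi)=\E_{b_2}\,\mu(b_2)\chi(b_2)b_2^{-s}=\prod_{p\mid\Pi_2}\frac{1-\chi(p)p^{-s}}{2}.
$$
For $|w|=1$ and $1\le\rho\le2$ we have
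$$
|1-\rho w|^2=(1+\rho)^2-2\rho(1+\re w)\le4\rho^2\exp\big(-\tfrac14(1+\re w)\big).
$$
Apply this with $\rho=p^\sigma$ and $w=\chi(p)p^{-it}$. Since $y\Pi_2\le Q\Pi$, we obtain
$$
y^{-s}D(s,\chi)\ll\exp\Big(-\frac18\sum_{p\mid\Pi_2}\big(1+\re\chi(p)p^{-it}\big)\Big).
$$
This is always $O(1)$. For $|t|\le Q^3$ it is $O(Q^{-11})$ by Lemma 2, because the primes dividing $\Pi_1$ contribute at most $6\log Q$ to the sum there. In the same way $D(0,\chi)\ll Q^{-11}$. Summing over the at most $Q$ characters, we see that the left side of \eqref{target} is
$$
\ll Q\big(Q^{-11}+Q^3\cdot Q^{-11}+Q^3e^{-c_1Q}\big)\ll Q^{-7}.
$$
This proves the lemma.

\section{Proof of Theorem 2}

\noindent The upper bound is Theorem 1(b) with $\theta=\frac18$, after decreasing $c$. For the lower bound we use a Mellin transform, as Vaughan \cite{Va} did for cyclotomic polynomials. We evaluate it near the height $\pi/\log z$, which also governs sums of the M\"obius function over smooth numbers (see \cite{Te}).

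For $0<\re s<1$ we have $\int_0^\infty\{x\}x^{-s-1}dx=-\zeta(s)/s$, and hence
$$
\int_0^\infty E_P(x)x^{-s-1}\,dx=\frac{\zeta(s)}{s}\prod_{p\le z}(1-p^{-s}).
$$
Take $s=1/z+i\pi/\log z$, so that $|\zeta(s)/s|\gg1$. Since $|E_P(x)|\le x$ for $x<1$, the left side is at most $2+z\Delta(P)$ in absolute value. For $|w|=1$ and $\rho>0$ we have $|1-\rho w|\ge\rho^{1/2}|1-w|$, and moreover $\prod_{p\le z}p^{-1/(2z)}\gg1$. Therefore
$$
2+z\Delta(P)\gg2^{\pi(z)}\prod_{p\le z}\cos\Big(\frac{\pi\log(z/p)}{2\log z}\Big).
$$

Each cosine is $\gg1/\log z$, so the primes $p\le\sqrt z$ contribute a factor $\exp(O(\sqrt z))$. For the others use $\log\cos u=-u^2/2+O(u^4)$. By the prime number theorem,
$$
\sum_{p\le z}\log^2(z/p)\sim\frac{2z}{\log z}\qquad\text{and}\qquad\sum_{p\le z}\log^4(z/p)\ll\frac{z}{\log z}.
$$
The product is therefore $\exp(-(\pi^2/4+o(1))z/\log^3z)$, and the theorem follows.

\section{Remarks}

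\noindent Information about characters cannot be avoided in Theorem 1(b); for related links between $E_N$ and character sums see \cite{CN2}. Let $q>3$ be a prime with $q\equiv3\pmod4$, and suppose that its Legendre symbol $\chi$ equals $-1$ at every prime $p\le z$. By \eqref{dual} and the class number formula,
$$
\Big|\sum_{a=1}^{q-1}\chi(a)E_P(aP/q)\Big|=2^{\pi(z)}h(-q),
$$
so that $\Delta(P)\ge2^{\pi(z)}/q$. A bound $\Delta(P)\ll2^{\pi(z)}\exp(-cz^\theta)$ thus implies that the least prime quadratic residue modulo $q$ is $O((\log q)^{1/\theta})$. This is the same bound that the explicit formula gives from a zero-free half-plane $\re s>1-\theta$. On GRH the known bound is $O((\log q)^2)$, by Ankeny's method \cite{An}.

Theorem 1 also applies to the height $H(N)$ of the cyclotomic polynomial $\Phi_N$. Let $N>1$ be square-free, and put $G(w)=\sum_{d\mid N}\mu(d)w^d$. For $|w|<1$ we have
$$
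\log\Phi_N(w)=-\mu(N)\sum_{h\ge1}\frac{G(w^h)}{h},
$$
and $|G(w)|\le M(N)|w|$ by Schwarz's lemma. Cauchy's inequality on the circle $|w|=1-1/N$ now gives $H(N)\le4N^{M(N)}$. Under the hypothesis of Theorem 1(b) it follows that
$$
\log H(P)\ll2^{\pi(z)}\exp(-cz^{\theta})
$$
for some $c>0$. The general estimate of Bateman, Pomerance and Vaughan \cite{BPV} gives only $\log H(P)\ll2^{\pi(z)}\log z$.

\end{document}
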